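\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Poinc}{\mathcal{P}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Norm}{N}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Ramified primes and the specialisation of line bundles\\ on hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
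\maketitle

\begin{abstract}
Let $C$ be a hyperelliptic curve over $\Q$ with a rational Weierstrass point. We give a short proof that a non-torsion line bundle of degree $0$ on $C$ gives rise, by specialisation, to ideal classes of arbitrarily large order in imaginary quadratic fields. J.~Gillibert deduced this from theorems on square-free values of polynomials, assuming either that all Weierstrass points have degree at most three or that the abc conjecture holds. We replace these theorems by linear algebra, and need neither assumption.
\end{abstract}


\section{Introduction}

Let $C$ be the smooth projective curve over $\Q$ with affine equation
$$
y^2=f(x),
$$
where $f\in\Z[x]$ is monic and square-free of degree $2g+1\geq 3$. Every hyperelliptic curve over $\Q$ with a rational Weierstrass point has such an equation. Throughout the paper, $n$ is a negative integer with $f(n)<0$. We consider the point $P_n=(n,\sqrt{f(n)})$, the imaginary quadratic field $K_n=\Q(\sqrt{f(n)})\subset\CC$, and its ring of integers $\OO_n$. A problem of Agboola and Pappas \cite{AP} suggests the following question.

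\begin{question}
\label{mainQ}
Does a non-trivial line bundle of degree $0$ on $C$ specialise, at some $P_n$, to a non-trivial ideal class of $K_n$?
\end{question}

To give this a meaning, let $J$ be the Jacobian of $C$, let $\J$ be its N\'eron model over $\Z$, and let $\J^0$ be the identity component of $\J$. The specialisation at $P_n$ of the line bundle attached to $Q\in\J^0(\Z)$ is the value $\langle P_n,Q\rangle^{\cl}\in\Pic(\OO_n)$ of the class group pairing of Mazur and Tate \cite{MT}; see \S\ref{subsec:MT}. There is also a variant for orders. Put
$$
R=\Z[x,y]/(y^2-f),\qquad \W=\Spec(R),
$$
and let $T_n:\Spec(\Z[\sqrt{f(n)}])\to\W$ be the closed immersion given by $x=n$. A line bundle $\mathcal{L}$ on $\W$ then specialises to $T_n^*\mathcal{L}\in\Pic(\Z[\sqrt{f(n)}])$.

Soleng \cite{Sol} obtained ideal classes of unbounded order from points of infinite order on elliptic curves. Gillibert and Levin \cite{GL} specialised torsion line bundles non-trivially at suitable imaginary quadratic points of $C$. The closest earlier work is that of Gillibert \cite{Gil}, who extended Soleng's result to higher genus. For the orders $\Z[\sqrt{f(n)}]$ his theorem is unconditional. For the fields $K_n$ he assumes that the irreducible factors of $f$ have degree at most three, or that the abc conjecture holds. Either assumption provides nearly square-free values of $f$, by Hooley \cite{Hoo} and Booker and Browning \cite{BB} in the first case, and by Granville \cite{Gra} in the second. (Square-free values of irreducible quartics are the subject of the recent preprint \cite{OAI}.) Later, Dallaporta \cite{Dal} used genus theory to specialise classes which are not squares to quadratic orders over rings of $S$-integers.

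Our purpose is to give simpler proofs of Theorems~1.2 and~1.3 of \cite{Gil}. They are contained in the two statements below, of which the second is the main one.

\begin{thm}
\label{thm1}
Let $\mathcal{L}\in\Pic(\W)$ be non-trivial. Then $T_n^*\mathcal{L}\neq 0$ for all but finitely many $n$. Consequently, if $\mathcal{L}$ has infinite order, the order of $T_n^*\mathcal{L}$ tends to infinity as $n\to-\infty$.
\end{thm}

Let $d_n$ be the product of the primes which divide $f(n)$ to an odd power. All these primes ramify in $K_n$.

\begin{thm}
\label{thm2}
Let $Q\in\J^0(\Z)$ have infinite order. Then the order of $\langle P_n,Q\rangle^{\cl}$ is unbounded as $n\to-\infty$. More precisely, for each $\varepsilon$ with $0<\varepsilon<1$, there are infinitely many $n$ with $d_n\geq|n|^{\varepsilon}$, and the order tends to infinity along these $n$.
\end{thm}

No hypothesis is made on the factors of $f$, and no conjecture is assumed. Beyond the definition of the pairing, the proof rests on the Riemann--Roch theorem and the elementary arithmetic of quadratic fields.

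Here is the idea. Suppose that $\langle P_n,Q\rangle^{\cl}=0$. Then each multiple of $Q$ yields an element of $\OO_n$ of norm $O(|n|^g)$, where the exponent is the same for all multiples. With infinitely many such elements at hand, linear algebra gives fixed linear combinations of them which are highly divisible by the ramified primes. These combinations are too small to be non-zero, and their vanishing forces $Q$ to be torsion.

In Section~\ref{sec:2} we express the specialisation map in terms of ideals of $R$. Both theorems are proved in Section~\ref{sec:3}. Section~\ref{sec:4} compares the argument with earlier ones and records the ideas it borrows.


\section{The specialisation map in terms of ideals}
\label{sec:2}

\subsection{Ideals of $R$ and their norms}

Let $\infty$ be the point at infinity of $C$, and let $U=C\setminus\{\infty\}$. The coordinate ring of $U$ is the Dedekind ring $R_\Q=R\otimes\Q$. The \emph{divisor} of a non-zero ideal $I\subseteq R$ is the effective divisor $E$ on $U$ defined by $IR_\Q$. Writing $E=\sum_{i=1}^a(x_i,y_i)$ over $\overline{\Q}$, we put
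$$
A_E=\prod_{i=1}^a(x-x_i)\in\Q[x].
$$
We denote by $I(n)$ the ideal of $\OO_n$ generated by the values $h(P_n)$ for $h\in I$.

Clearing the denominators of finitely many generators gives the following fact.
\begin{itemize}
\item[$(*)$] If two coherent ideals on a scheme of finite type over $\Z$ agree on the generic fiber, there is an integer $b\geq1$ such that each of them contains $b$ times the other.
\end{itemize}

\begin{lem}
\label{lem:norm}
Let $I\subseteq R$ be a non-zero ideal with divisor $E$. As $n$ varies subject to $A_E(n)\neq0$, the ratio $\Norm(I(n))/A_E(n)$ stays in a finite subset of $\Q^\times$.
\end{lem}

\begin{proof}
Let $\overline{I}$ be the image of $I$ under $y\mapsto-y$, and let $A\in\Z[x]$ be a non-zero integer multiple of $A_E$. The ideals $I\overline{I}$ and $AR$ have the same divisor, so $(*)$ applies to them. Now $(I\overline{I})(n)$ is the product of $I(n)$ and its complex conjugate, which is generated by $\Norm(I(n))$. Hence $\Norm(I(n))$ divides $bA(n)$, and $A(n)$ divides $b\Norm(I(n))$. So $b\Norm(I(n))/A(n)$ is an integer dividing $b^2$.
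\end{proof}

\subsection{The class group pairing}
\label{subsec:MT}

We recall the definition from \cite[Remarks~3.5.3]{MT}. Let $\iota:C\to J$ be the map $P\mapsto[P-\infty]$. Identify $J$ with its dual in such a way that the Poincar\'e bundle on $J\times J$, restricted to $\iota(C)\times\{Q\}$, is the line bundle $L_Q$ of class $Q$.

For a number field $K$, let $\J_{/K}$ be the N\'eron model of $J_K$ over $\OO_K$. The Poincar\'e biextension extends uniquely to a biextension $\Poinc_{/K}$ of $(\J_{/K},\J_{/K}^0)$ by $\Gm$ \cite[expos\'e~VIII, Th\'eor\`eme~7.1]{SGA}. In particular, $\Poinc_{/K}$ is a line bundle on $\J_{/K}\times\J^0_{/K}$, trivialised along $\J_{/K}\times\{0\}$. The N\'eron mapping property gives a homomorphism $\rho:\J\otimes\OO_K\to\J_{/K}$, through which any $Q\in\J^0(\Z)$ defines a section of $\J^0_{/K}$. For $P\in J(K)=\J_{/K}(\OO_K)$ one sets
$$
\langle P,Q\rangle^{\cl}=(P,Q)^*\Poinc_{/K}\in\Pic(\OO_K).
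$$
This pairing is bilinear. For $P\in C(K)$, the symbol $\langle P,Q\rangle^{\cl}$ means $\langle\iota(P),Q\rangle^{\cl}$.

Apart from bilinearity, we only need to know that when the pairing vanishes, a certain ideal is principal up to a bounded factor.

\begin{lem}
\label{lem:pairing}
Let $Q\in\J^0(\Z)$. There are integers $b,c\geq1$ and a non-zero ideal $I\subseteq R$, with divisor $E$, such that:
\begin{enumerate}
\item[1)] the divisor $E-\deg(E)\infty$ has class $cQ$, and $A_E$ is coprime to $f$;
\item[2)] whenever $\langle P_n,Q\rangle^{\cl}=0$, there is $\alpha_n\in\OO_n$ with
$b\alpha_n\OO_n\subseteq I(n)\subseteq\alpha_n\OO_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal{M}$ be the line bundle on $\J$ obtained by restricting $\Poinc_{/\Q}$ to $\J\times\{Q\}$. We first check that
\begin{equation}
\label{eq:basechange}
\langle P,Q\rangle^{\cl}=P^*\mathcal{M}\qquad\text{for }P\in\J(\OO_K)\subseteq J(K).
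\end{equation}
On the smooth $\OO_K$-scheme $(\J\times\J^0)\otimes\OO_K$, the line bundles $(\rho\times\rho)^*\Poinc_{/K}$ and $\Poinc_{/\Q}\otimes\OO_K$ are identified over $K$, compatibly with their trivialisations along $\J\times\{0\}$. The divisor of this identification is a combination of connected components of closed fibers, and it restricts to zero on $\J\times\{0\}$. Every such component meets $\J\times\{0\}$, because $\J^0$ has geometrically connected fibers. So the divisor is zero, which proves \eqref{eq:basechange}.

Next, there is an integer $c\geq1$ with $cJ(K)\subseteq\J(\OO_K)$ for all quadratic fields $K$. Indeed, integrality is a local condition, and is automatic above the primes where $\J$ is proper. For each of the finitely many other primes $p$, there are finitely many extensions $F/\Q_p$ of degree at most $2$. For each of these, $\J(\OO_F)$ is an open subgroup of the compact group $J(F)$, so has finite index. We take for $c$ the product of these indices.

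Let $\UU\subseteq\W\times\J$ be the closure of the graph of $c\iota:U\to J$, with its reduced structure, and let $\mathcal{N}$ be the pull-back of $\mathcal{M}$ to $\UU$. The generic fiber of $\UU$ is $U$, and that of $\mathcal{N}$ is $L_Q^{\otimes c}|_U$. The pair $(P_n,c\iota(P_n))$ defines a point $\widetilde{P}_n\in\UU(\OO_n)$, and \eqref{eq:basechange} gives
$$
\widetilde{P}_n^*\mathcal{N}=c\,\langle P_n,Q\rangle^{\cl}.
$$

Since $U$ is affine, $L_Q^{\otimes c}|_U$ has a section $s$ which vanishes at none of the points with $y=0$. Its divisor $E$ satisfies 1). After multiplication by a positive integer, $s$ extends to a section of $\mathcal{N}$ over $\UU$. Let $\mathcal{I}$ be the ideal of the zero scheme of this section. Take any ideal $I\subseteq R$ with divisor $E$. By $(*)$, after multiplying $I$ by a positive integer, we have
$$
b\mathcal{I}\subseteq I\OO_{\UU}\subseteq\mathcal{I}
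$$
for some $b\geq1$. If $\langle P_n,Q\rangle^{\cl}=0$, a trivialisation of $\widetilde{P}_n^*\mathcal{N}$ turns $\widetilde{P}_n^*s$ into an element $\alpha_n\in\OO_n$, which generates $\mathcal{I}\OO_n$. Pulling back the two inclusions along $\widetilde{P}_n$ gives 2).
\end{proof}


\section{Proofs of the main results}
\label{sec:3}

\subsection{Two lemmas}

The first lemma is classical. It is all that we need about the factorisation of $f(n)$.

\begin{lem}
\label{lem:prime}
There are infinitely many $n$ with $d_n\geq|n|/3$.
\end{lem}

\begin{proof}
Like any non-constant integer polynomial, $f$ has a root modulo infinitely many primes. Let $p\nmid\disc(f)$ be a large such prime, and choose a root $n_0$ modulo $p$ with $-2p<n_0\leq-p$. We have $p\nmid f'(n_0)$ and
$$
f(n_0-p)\equiv f(n_0)-pf'(n_0)\pmod{p^2}.
$$
So $p$ divides $f(n)$ exactly once for some $n\in\{n_0,n_0-p\}$. This $n$ satisfies $p\leq|n|\leq3p\leq3d_n$.
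\end{proof}

The second lemma is the one place where infinite order is used in the proof of Theorem~\ref{thm2}.

\begin{lem}
\label{lem:poles}
Let $D$ be a divisor of degree $0$ on $C$ whose class has infinite order. For each $k\geq0$, let $\phi_k$ be a non-zero rational function on $C$ with
\begin{equation}
\label{eq:phi}
\divisor(\phi_k)\geq kD-g\infty.
\end{equation}
Let $\pi:Y\to C_\CC$ be a non-constant morphism from a smooth projective connected complex curve, and let $\theta\in\CC(Y)^\times$. Then the functions $(\pi^*\phi_k)\theta^k$ span an infinite-dimensional vector space over $\CC$.
\end{lem}

\begin{proof}
The divisor $\Delta=\pi^*D+\divisor(\theta)$ is non-zero, because $\pi_*\Delta$ is linearly equivalent to $\deg(\pi)D$. It has degree $0$, so it has a negative coefficient at some point $w\in Y$. Write $\divisor(\phi_k)=kD-g\infty+E_k$, where $E_k$ is effective of degree $g$. The divisor of $(\pi^*\phi_k)\theta^k$ is at most $k\Delta+\pi^*E_k$, so
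$$
\ord_w\big((\pi^*\phi_k)\theta^k\big)\leq-k+g\deg(\pi).
$$
Thus these functions have poles of unbounded order at $w$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Suppose that $T_n^*\mathcal{L}=0$ for infinitely many $n$. We show that $\mathcal{L}$ is trivial. Identify $\mathcal{L}$ with an invertible ideal $I\subseteq R$ whose divisor has the least possible degree $a$. By Riemann--Roch, every divisor class on $U$ contains an effective divisor of degree at most $g$; clearing denominators, we see that $a\leq g$. Let $h_i+\ell_iy$ be generators of $I$, with $h_i,\ell_i\in\Z[x]$. By minimality of $a$, the polynomials $h_i,\ell_i$, taken all together, are coprime in $\Q[x]$. So the ideal they generate in $\Z[x]$ contains an integer $e\geq1$.

If $T_n^*\mathcal{L}=0$, the image of $I$ in $\Z[\sqrt{f(n)}]$ has a generator $u+v\sqrt{f(n)}$. For large $|n|$, Lemma~\ref{lem:norm} gives
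$$
u^2+|f(n)|v^2=\Norm(I(n))\asymp|n|^a.
$$
Since $a<\deg(f)$, this forces $v=0$. Then $u$ divides all the $h_i(n)$ and $\ell_i(n)$, so it divides $e$. Hence $|n|^a$ is bounded along infinitely many $n$, and $a=0$.

So $I$ contains a non-zero integer. Dividing $I$ by an integer, we may assume that $I\not\subseteq pR$ for every prime $p$. Each $pR$ is a prime ideal, because $f$ is monic of odd degree. As $I$ is locally principal, a minimal prime over $I$ would have height one. It would also contain some $p$, and so would equal $pR$. Therefore $I=R$. The last assertion of the theorem follows by applying the first to the powers of $\mathcal{L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Lemma~\ref{lem:prime}, infinitely many $n$ satisfy $d_n\geq|n|^\varepsilon$. Suppose that the order does not tend to infinity along them. After replacing $Q$ by a positive multiple, we obtain an infinite set $\Lambda$ such that
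$$
d_n\geq|n|^\varepsilon\quad\text{and}\quad\langle P_n,Q\rangle^{\cl}=0\qquad\text{for all }n\in\Lambda.
$$

Let $b$, $I$, $E$ and $\alpha_n$ be given by Lemma~\ref{lem:pairing}, and remove the roots of $A_E$ from $\Lambda$. Then $\alpha_n\neq0$, and $\Norm(I(n))/|\alpha_n|^2$ is an integer dividing $b^2$. By Lemma~\ref{lem:norm}, the ratio $|\alpha_n|^2/A_E(n)$ takes finitely many values. Passing to an infinite subset of $\Lambda$, we may assume that
\begin{equation}
\label{eq:normalpha}
\alpha_n\overline{\alpha}_n=A(n)\qquad\text{for all }n\in\Lambda,
\end{equation}
where $A$ is a fixed non-zero rational multiple of $A_E$. In particular $A$ is coprime to $f$.

\medskip
\noindent\emph{Step 1: small elements of $\OO_n$.}
The class of $D=E-\deg(E)\infty$ has infinite order. For each $k\geq0$, the divisor $g\infty-kD$ has degree $g$, so Riemann--Roch provides $\phi_k\in\Q(C)^\times$ satisfying \eqref{eq:phi}. This function lies in $I^kR_\Q$, and we scale it so that it lies in $I^k$. Since $I(n)\subseteq\alpha_n\OO_n$, the number $\phi_k(P_n)\alpha_n^{-k}$ is integral.

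The function $\phi_k$ has a pole of order at most $k\deg(E)+g$ at $\infty$, where $x$ has a double pole. So $\phi_k^2/(A^kx^g)$ is regular at $\infty$. As $P_n\to\infty$ in $C(\CC)$, we deduce from \eqref{eq:normalpha} that, for $n\in\Lambda$,
\begin{equation}
\label{eq:small}
\phi_k(P_n)\alpha_n^{-k}\in\OO_n\qquad\text{and}\qquad\big|\phi_k(P_n)\alpha_n^{-k}\big|^2=O_k(|n|^g).
\end{equation}

\medskip
\noindent\emph{Step 2: linear algebra.}
Fix an integer $m>g/\varepsilon$, and let $z$ be a new variable. The $\Q$-algebra
$$
R_\Q[z]\big/\big(y^m,\,(Az^2-1)^m\big)
$$
is finite-dimensional, because $R_\Q/(y^m)$ is finite-dimensional and $A$, being coprime to $f=y^2$, is a unit in it. So there is an integer $r\geq1$ such that the images of the $\phi_jz^j$ with $j<r$ span the same subspace as the images of all the $\phi_kz^k$. For each $k\geq r$ we therefore have an identity
\begin{equation}
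\label{eq:aux}
F_k:=\lambda_k\phi_kz^k+\sum_{j<r}\lambda_{kj}\phi_jz^j=G_k\,y^m+H_k\,(Az^2-1)^m,
\end{equation}
with $\lambda_k,\lambda_{kj}\in\Z$, $\lambda_k\neq0$, and $G_k,H_k\in R_\Q[z]$.

\medskip
\noindent\emph{Step 3: the ramified primes.}
Fix $k\geq r$, and put $\beta_n=F_k(P_n,\alpha_n^{-1})$. We claim that $\beta_n=0$ for all but finitely many $n\in\Lambda$. By \eqref{eq:small}, we have $\beta_n\in\OO_n$ and $|\beta_n|^2=O_k(|n|^g)$.

Choose an integer $q\geq1$ such that $A$, $G_k$ and $H_k$ are defined over $\Z[1/q]$, and such that $A$ and $f$ generate the unit ideal of $\Z[1/q][x]$. Let $p$ be a prime dividing $d_n$ but not $q$. Then $p\OO_n=\mathfrak{p}^2$ with $\OO_n/\mathfrak{p}=\mathbb{F}_p$, so $\overline{\alpha}_n\equiv\alpha_n\pmod{\mathfrak{p}}$. As $p$ divides $f(n)$, the number $A(n)$ is a unit at $p$. By \eqref{eq:normalpha}, $\alpha_n$ is then a unit at $\mathfrak{p}$. It follows that both
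$$
y(P_n)=\sqrt{f(n)}\qquad\text{and}\qquad A(n)\alpha_n^{-2}-1=\frac{\overline{\alpha}_n-\alpha_n}{\alpha_n}
$$
have positive valuation at $\mathfrak{p}$. The right-hand side of \eqref{eq:aux} now shows that $\beta_n\in\mathfrak{p}^m$, so $p^m$ divides the integer $|\beta_n|^2$. If $\beta_n\neq0$, taking the product over these primes $p$ gives
$$
|\beta_n|^2\geq(d_n/q)^m\geq q^{-m}|n|^{m\varepsilon}.
$$
Since $m\varepsilon>g$, this contradicts the upper bound when $|n|$ is large. The claim is proved.

\medskip
\noindent\emph{Step 4: conclusion.}
The function $F_r$ is non-zero on the irreducible surface $(U\times\Gm)_\CC$, so its zero locus is a finite union of irreducible curves. By Step~3, one of them, say $Z$, contains $(P_n,\alpha_n^{-1})$ for infinitely many $n\in\Lambda$. The $P_n$ are distinct, so $Z\to U_\CC$ is non-constant. By Step~3 again, each $F_k$ with $k\geq r$ has infinitely many zeros on $Z$, hence vanishes on $Z$.

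Let $Y$ be the smooth projective model of $Z$, let $\pi:Y\to C_\CC$ be the induced morphism, and let $\theta\in\CC(Y)^\times$ be the restriction of $z$. The relations $F_k|_Z=0$ say that every $(\pi^*\phi_k)\theta^k$ is a linear combination, with constant coefficients, of the $r$ functions $(\pi^*\phi_j)\theta^j$ with $j<r$. This contradicts Lemma~\ref{lem:poles}.
\end{proof}


\section{Relation with the arguments of Soleng, Gillibert and Dallaporta}
\label{sec:4}

The proofs in \cite{Sol} and \cite{Gil} rest on the fact that, in an imaginary quadratic order, an element whose norm is small compared with the discriminant is a rational integer. Gillibert obtains ideals of norm $O(|n|^g)$ from divisors of degree at most $g$, and we do the same. Our proof of Theorem~\ref{thm1} is their argument, written with ideals instead of quadratic forms. Since we allow bounded factors throughout, we need neither Wood's correspondence \cite{Woo} nor the study of the singularities of $\W$ made in \cite{Gil}.

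In the maximal order $\OO_n$, that argument requires $d_n$ to be large compared with $|n|^g$. In \cite{Gil} one makes $f(n)$ nearly square-free and then compares the Picard groups of the two orders. The new point here is the identity \eqref{eq:aux}. It uses many multiples of $Q$ at once, and replaces $d_n$ by $d_n^m$ while keeping the exponent $g$. One ramified prime of size about $|n|$ is then enough. Producing such a prime as in Lemma~\ref{lem:prime} is a standard device in the study of fields generated by values of algebraic functions; compare \cite{DZ}.

The congruence $\alpha\overline{\alpha}\equiv\alpha^2$ at a ramified prime is the basis of Gauss's genus theory, which Dallaporta \cite{Dal} applied to the variant of Question~\ref{mainQ} for orders. Genus characters are trivial on squares, so they cannot detect classes of large order. We use the congruence to produce divisibility instead. Congruences at ramified primes play a similar role in the height bounds of Amoroso and Dvornicich \cite{AD}. Finally, the scheme of Steps~2 to~4, in which an auxiliary function found by linear algebra is forced to vanish, is classical in Diophantine approximation, as in Runge's method.


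\begin{thebibliography}{SGA7}

\bibitem[AP00]{AP}
A.~Agboola and G.~Pappas, \emph{Line bundles, rational points and ideal classes}, Math. Res. Lett. \textbf{7} (2000), 709--717.

\bibitem[AD00]{AD}
F.~Amoroso and R.~Dvornicich, \emph{A lower bound for the height in abelian extensions}, J. Number Theory \textbf{80} (2000), 260--272.

\bibitem[BB16]{BB}
A.~R. Booker and T.~D. Browning, \emph{Square-free values of reducible polynomials}, Discrete Anal. (2016), Paper No.~8.

\bibitem[Dal22]{Dal}
W.~Dallaporta, \emph{Quadratic forms and Genus Theory: a link with $2$-descent and an application to non-trivial specializations of ideal classes}, arXiv:2210.13045.

\bibitem[DZ94]{DZ}
R.~Dvornicich and U.~Zannier, \emph{Fields containing values of algebraic functions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{21} (1994), 421--443.

\bibitem[Gil21]{Gil}
J.~Gillibert, \emph{From Picard groups of hyperelliptic curves to class groups of quadratic fields}, Trans. Amer. Math. Soc. \textbf{374} (2021), 3919--3946; arXiv:1807.02823.

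\bibitem[GL12]{GL}
J.~Gillibert and A.~Levin, \emph{Pulling back torsion line bundles to ideal classes}, Math. Res. Lett. \textbf{19} (2012), 1171--1184.

\bibitem[Gra98]{Gra}
A.~Granville, \emph{$ABC$ allows us to count squarefrees}, Internat. Math. Res. Notices (1998), no.~19, 991--1009.

\bibitem[SGA7]{SGA}
A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique} (SGA~7~I), Lecture Notes in Math. \textbf{288}, Springer, 1972.

\bibitem[Hoo68]{Hoo}
C.~Hooley, \emph{On the square-free values of cubic polynomials}, J. Reine Angew. Math. \textbf{229} (1968), 147--154.

\bibitem[MT83]{MT}
B.~Mazur and J.~Tate, \emph{Canonical height pairings via biextensions}, Arithmetic and geometry, Vol.~I, Progr. Math. \textbf{35}, Birkh\"auser, 1983, 195--237.

\bibitem[Ope26]{OAI}
OpenAI, \emph{Squarefree values of quartics and power-free values of polynomials}, preprint, September 2026, \texttt{github.com/openai/math}.

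\bibitem[Sol94]{Sol}
R.~Soleng, \emph{Homomorphisms from the group of rational points on elliptic curves to class groups of quadratic number fields}, J. Number Theory \textbf{46} (1994), 214--229.

\bibitem[Woo11]{Woo}
M.~M. Wood, \emph{Gauss composition over an arbitrary base}, Adv. Math. \textbf{226} (2011), 1756--1771.

\end{thebibliography}

\end{document}
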